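\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newcommand\G{\boldsymbol G}
\newcommand\TAU{\boldsymbol\tau}
\newcommand\PI{\boldsymbol\pi}
\newcommand\SIGMA{\boldsymbol\sigma}
\newcommand\FF{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\rk{\operatorname{rank}}
\newcommand\Nr{N^{\mathrm{route}}}
\newcommand\Nl{N^{\mathrm{lin}}_\Omega}

\begin{document}

\title{The throughput of linear network codes on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that every vertex of a random $d$-regular graph on $n$ vertices holds a message addressed to a random vertex, and that every edge can carry one symbol.
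For every even $d\geq4$ and every fixed alphabet $\FF_q^b$ we prove that the best linear network code delivers $(\kappa_d+o(1))n/\ln n$ messages, where $\kappa_d=\ln((d-1)(d-3)\cdots1)$.
We also prove that edge-disjoint paths attain the same number.
Hence linear coding has asymptotically no advantage over routing on these networks, although the cut bound is larger by a logarithmic factor.
This establishes an average-case version of the multiple unicast conjecture [Li and Li: Allerton 2004] for linear codes over fixed alphabets.
For non-linear codes we obtain the order of magnitude but not the leading constant.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\noindent
In 2000 Ahlswede, Cai, Li and Yeung~\cite{ACLY} observed that a network may carry more information if its vertices compute with the symbols they receive instead of merely forwarding them.
In directed networks the gain from such \emph{network coding} can be arbitrarily large~\cite{HKL}.
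For undirected networks in which each message has a single recipient, Li and Li~\cite{LiLi} and Harvey, Kleinberg and Lehman~\cite{HKL} conjectured that coding never beats multicommodity flow.
This \emph{multiple unicast conjecture} has been used as a hypothesis to derive lower bounds for sorting and for integer multiplication~\cite{AFKL,FHLS}.

The difficulty is easy to describe.
Routing faces two obstructions.
One is a small cut, and this obstructs codes as well.
The other is volume: a message whose recipient lies at distance $D$ occupies $D$ edges.
Since a code can superimpose many messages on one edge, the volume argument does not apply to codes.
The two obstructions are farthest apart on bounded-degree expanders~\cite{LR}.
For instance, on a random regular graph with random demands the cuts permit a total throughput of order $n$, whereas routing achieves only order $n/\ln n$.
So where in this range do codes lie?

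We answer this question, including the leading constant, for linear codes over any fixed alphabet.
The reason behind the answer is structural.
On a random graph every linear code can be altered slightly so that almost all vertices just forward what they receive.
We state this result in Section~\ref{Sec_general}, after presenting its consequences.

The scope of the results is limited in three ways.
The alphabet is fixed as $n\to\infty$, each edge is used once, and the sharp bound requires linearity.
Thus, we neither prove nor refute the multiple unicast conjecture in its original form, which concerns all networks and arbitrary codes of unbounded block length.

\subsection{Edge-disjoint paths}
Let $\G$ be a random $d$-regular graph on $[n]=\{1,\ldots,n\}$ and let $\TAU$ be an independent uniformly random permutation of $[n]$.
Vertex $v$ has a message for $\TAU(v)$.
Let $\Nr(\G,\TAU)$ be the largest size of a set $S\subset[n]$ such that the pairs $(v,\TAU(v))$, $v\in S$, can be joined by edge-disjoint paths.
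Define
\begin{equation}\label{eqkappa}
\kappa_d=\sum_{i=1}^{\lfloor d/2\rfloor}\ln(d-2i+1).
\end{equation}

Broder, Frieze, Suen and Upfal~\cite{BFSU} and Frieze and Zhao~\cite{FZ} determined up to a constant factor how many pairs can be connected in random graphs and in random regular graphs of large degree.
Their results even allow for adversarial pairs.
For random pairs we obtain the constant.

\begin{theorem}\label{Thm_route}
For every even $d\geq4$ we have $\frac{\ln n}n\Nr(\G,\TAU)\to\kappa_d$ in probability.
\end{theorem}

For even $d$ there are $\exp(\kappa_dn)$ ways to pair up the edges at all the vertices, and satisfying a random demand costs $\ln n$ nats.
Theorem~\ref{Thm_route} says that all of this entropy can be spent on demands.

\subsection{Linear codes}
Let $\Omega$ be a finite alphabet with at least two symbols.
A \emph{network code} for $S\subset[n]$ orients the edges and puts them in a linear order.
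Each $v\in S$ holds a message $x_v\in\Omega$.
In the given order, the tail of each edge sends one symbol from $\Omega$ to the head.
This symbol is a function of the tail's own message, if it has one, and of the symbols that the tail has received so far.
The code \emph{serves} $S$ if in the end, for every $v\in S$, the vertex $\TAU(v)$ can compute $x_v$ from its own message and the symbols it received, whatever the values of the messages.
The code may depend on $\G$ and $\TAU$ in any way.
It is \emph{linear} if $\Omega=\FF_q^b$ and all encoding and decoding functions are $\FF_q$-linear.

Let $N_\Omega(\G,\TAU)$ be the largest size of a set served by a code, and let $\Nl(\G,\TAU)$ be the largest size of a set served by a linear code.
Forwarding along paths is linear, so $\Nr\leq\Nl\leq N_\Omega$.

\begin{theorem}\label{Thm_lin}
Fix $d\geq3$, a prime power $q$ and $b\geq1$, and let $\Omega=\FF_q^b$.
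Then for every $\gamma>0$ with high probability
$$\Nl(\G,\TAU)\leq(\kappa_d+\gamma)n/\ln n.$$
Consequently, if $d$ is even, then $\Nl(\G,\TAU)/\Nr(\G,\TAU)\to1$ in probability.
\end{theorem}

Edge-disjoint paths form a multicommodity flow.
Hence, for even $d$ linear codes asymptotically do not beat flows.
They do not even beat integral routing.
The limit is independent of $q$ and $b$, although the number of available codes grows rapidly with both.
For odd $d$ we do not claim that $\kappa_d$ is optimal.

\subsection{Non-linear codes}
For arbitrary codes a direct count of local functions gives the following.

\begin{theorem}\label{Thm_any}
For every $d\geq3$ and every finite $\Omega$ with $|\Omega|\geq2$ there is $C=C(d,|\Omega|)$ such that $N_\Omega(\G,\TAU)\leq Cn/\ln n$ with high probability.
\end{theorem}

Together with Theorem~\ref{Thm_route} this gives $N_\Omega=\Theta(n/\ln n)$ for even $d$.
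The constant $C$ measures the number of functions that a vertex can compute.
The point of Theorem~\ref{Thm_lin} is that in the linear case this extra freedom cannot be converted into throughput.

\section{Thin schemes and the entropy of path systems}\label{Sec_general}

\noindent
In this section we state the general results.
Theorem~\ref{Thm_thin} shows that on a random graph linear codes hardly need any memory.
Theorems~\ref{Thm_count} and~\ref{Thm_pack} apply to any regular graph whose small subgraphs are sparse.
Throughout we fix $d\geq3$, $\FF=\FF_q$ and $\Omega=\FF^b$, and we write $\kappa=\kappa_d$, $m=dn/2$ and $\mu_*=(d+1)b$.

\subsection{Schemes}
We view a $d$-regular multigraph as a perfect matching of the \emph{half-edges} $[n]\times[d]$.
This lets us describe what a vertex does without reference to the graph.
For $J\geq2$, a \emph{local rule} consists of the following data.
\begin{description}
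\item[LOC1] Integers $0\leq\mu_0,\ldots,\mu_J\leq\mu_*$ with $\mu_0,\mu_J\in\{0,b\}$. The \emph{memory} of the vertex at time $j$ is a vector in $\FF^{\mu_j}$.
\item[LOC2] For each of the $d$ half-edges, a \emph{phase} in $[J]$ and a direction, incoming or outgoing.
\item[LOC3] For each phase $j$, a linear map that takes the memory at time $j-1$ and the incoming symbols of phase $j$ to the outgoing symbols of phase $j$ and the memory at time $j$.
\end{description}
The number $L=L(d,q,b,J)$ of local rules does not depend on $n$.

\begin{definition}
A family $\rho=(\rho_v)_{v\in[n]}$ of local rules is a \emph{$J$-phase scheme} on $G$ if the following two conditions hold.
\begin{description}
\item[SCH1] Every edge joins an outgoing and an incoming half-edge of the same phase, and no phase has more than $\lceil m/J\rceil$ edges.
\item[SCH2] The edges of each phase can be ordered so that each outgoing symbol depends only on the memory and on the symbols of earlier edges.
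\end{description}
\end{definition}

Write $\mu(v,j)$ for the dimension of the memory of $v$ at time $j$.
The \emph{sources} are $S=\{v:\mu(v,0)=b\}$ and the \emph{sinks} are $S'=\{v:\mu(v,J)=b\}$.
Running the scheme defines a linear \emph{transfer map} $T:\Omega^S\to\Omega^{S'}$ from the memories at time $0$ to those at time $J$.
It does not depend on the order chosen in {\bf SCH2}.

For a bijection $\sigma:S\to S'$ let $P_\sigma:\Omega^S\to\Omega^{S'}$ move coordinate $v$ to coordinate $\sigma(v)$.
If $S'=\tau(S)$, we call $\rho$ a scheme \emph{for $S$}, and its \emph{defect} is $\rk(T-P_{\tau|_S})$.
A linear code that serves $S$ yields a scheme for $S$ of defect zero.
Indeed, cut the edge order into $J$ intervals and let each vertex remember all it knows until it decodes at time $J$.
Finally, a scheme is \emph{$\eta$-thin} if at each time at most $\eta n$ vertices have a memory of positive dimension.

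\begin{theorem}\label{Thm_thin}
Let $J\geq2$, $\eta,\eps>0$ and $k=k(n)=\Theta(n/\ln n)$.
With high probability $(\G,\TAU)$ has the following property.
For every set $S$ of size $k$ that is served by a linear code there is an $\eta$-thin $J$-phase scheme for $S$ of defect at most $\eps k$.
\end{theorem}

\subsection{Sparse graphs}
The other two results use only the following property of the graph.
\begin{description}
\item[SPA$(\eps,\delta)$] Every set $U$ of at most $\delta n$ vertices spans at most $(1+\eps)|U|$ edges.
\end{description}

\begin{theorem}\label{Thm_count}
For every $\gamma>0$ there is $\eps>0$ such that for every $\delta>0$ there are $J\geq2$ and $\eta>0$ for which the following holds for large $n$.
If a $d$-regular multigraph $G$ satisfies {\bf SPA}$(\eps,\delta)$, then the $\eta$-thin $J$-phase schemes on $G$ give rise to at most $\exp((\kappa+\gamma)n)$ distinct triples $(S,S',T)$.
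\end{theorem}

\begin{theorem}\label{Thm_pack}
Suppose that $d\geq4$ is even.
For every $\gamma>0$ there is $\eps>0$ such that for every $\delta>0$, uniformly for all $d$-regular multigraphs $G$ that satisfy {\bf SPA}$(\eps,\delta)$,
$$\pr\left[\Nr(G,\TAU)\geq(\kappa-\gamma)n/\ln n\right]=1-o(1).$$
\end{theorem}

\subsection{Discussion and related work}
Upper bounds on the coding rate of undirected networks have mostly been derived from cuts and from entropy inequalities.
The latter confirm the multiple unicast conjecture for certain networks whose flow and cut bounds differ, such as the Okamura--Seymour graph and some bipartite families~\cite{AHJKL,JVY}.
They apply to all codes over all alphabets, which our method does not.
But we are not aware of such an argument that gains an unbounded factor over the cut bound on expanders, nor of a prior determination of the constants in Theorems~\ref{Thm_route} and~\ref{Thm_lin}.
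Braverman, Garg and Schvartzman~\cite{BGS} showed that any coding advantage on a single network can be amplified to a polylogarithmic one.
Theorem~\ref{Thm_lin} shows that within our model linear codes gain nothing on typical networks of even degree.

Closest in spirit is the theorem of Golovnev, Regev and Weinstein~\cite{GRW} on linear index codes for random graphs, which also rests on a union bound over linear codes.
Linearity is a real restriction in general networks~\cite{DFZ}, and we leave open whether Theorem~\ref{Thm_lin} extends to non-linear codes.

Several of our tools have well-known precedents.
Theorem~\ref{Thm_any} is a Shannon-style counting argument.
Proposition~\ref{Prop_robust} below chooses a scale by the pigeonhole principle, as in the strong regularity lemma~\cite{AFKS}.
Its purpose, removing degenerate linear relations by a small perturbation, resembles that of the perturbation used in~\cite{CEGHR} to study the rank of random matrices.
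Proposition~\ref{Prop_anti} uses the Fourier approach to anti-concentration, which goes back to Hal\'asz~\cite{Halasz}.
The entropy of the non-backtracking walk appears in the Moore bound for irregular graphs~\cite{AHL} and governs the mixing time on random graphs~\cite{BHS}.
Proposition~\ref{Prop_cheap} is a weak form of the latter phenomenon that holds simultaneously for all suitable subgraphs.

\subsection{Preliminaries and notation}
Asymptotic notation refers to $n\to\infty$, and `with high probability' (`w.h.p.') means with probability $1-o(1)$.
From now on $\G$ is a uniformly random perfect matching of $[n]\times[d]$.
This multigraph is simple with probability bounded away from zero, and given that it is simple it is uniform~\cite{Bollobas}.
Hence it suffices to prove our results in this model.
Loops and parallel edges count as edges, and a loop contributes two to the degree.
We write $B^*$ for the transpose of a linear map $B$.

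\begin{fact}\label{Fact_sparse}
For every $\eps>0$ there is $\delta>0$ such that $\G$ satisfies {\bf SPA}$(\eps,\delta)$ w.h.p.
\end{fact}
\begin{proof}
We may assume that $\eps\leq1$.
If a set of size $s\leq\delta n$ spans too many edges, then some $j=\lfloor(1+\eps)s\rfloor+1$ of its half-edges lie in distinct edges and are matched inside the set.
For given half-edges and small $\delta$ this has probability at most $(ds/(dn-2j))^j\leq(2s/n)^{(1+\eps)s}$.
So the failure probability is at most
$$\sum_{1\leq s\leq\delta n}(en/s)^s\,2^{ds}\,(2s/n)^{(1+\eps)s}\leq\sum_{1\leq s\leq\delta n}\left(2^{d+4}(s/n)^\eps\right)^s,$$
which is $o(1)$ if $2^{d+4}\delta^\eps<1/2$.
\end{proof}

\section{Proofs of the general results}\label{Sec_proofs}

\noindent
In this section we prove Theorems~\ref{Thm_thin}--\ref{Thm_pack}.
The results of Section~\ref{Sec_intro} are derived in Section~\ref{Sec_apps}.

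\subsection{Overview}
The proof of Theorem~\ref{Thm_thin} cuts a scheme into its past and its future.
These use disjoint sets of edges and communicate only through the memories.
On a random graph we may therefore reattach the past to the future by a random permutation of vertices that follow the same rule.
If many memories are in use, then the reattached scheme is so unlikely to work that we can afford a union bound over all $L^n$ families of rules.
For this to be true we first have to discard memories that carry little information.

\subsubsection{Robustness}
Given a scheme and a time $j$, let $A_{v,j}:\Omega^S\to\FF^{\mu(v,j)}$ map the messages to the memory of $v$ at time $j$.
Let $B_{v,j}:\FF^{\mu(v,j)}\to\Omega^{S'}$ map a value of that memory to the output of the phases $j+1,\ldots,J$ when all other memories at time $j$ are zero.
Then
\begin{equation}\label{eqsplit}
T=\sum_{v\in[n]}B_{v,j}A_{v,j}.
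\end{equation}
Linear maps $A_v:X\to X_v$, $v\in W$, are \emph{jointly surjective} if $x\mapsto(A_vx)_{v\in W}$ is onto.
A family of linear maps on $X$ is \emph{$(s,R)$-robust} if every subfamily with at least $s$ members contains $R$ jointly surjective ones.

\begin{proposition}\label{Prop_robust}
Let $\delta,\eps>0$ and $0<\theta\leq1/2$, and set
$$I=\lfloor J\mu_*/\delta\rfloor+1,\qquad\eps_i=\eps\theta^{I-i},\qquad R_i=\lfloor\eps_{i+1}k/(2\mu_*)\rfloor.$$
Suppose that a linear code on $(G,\tau)$ serves a set $S$ of size $k$.
Then there are $0\leq i<I$ and a $J$-phase scheme for $S$ of defect at most $\eps_ik$ with the following property.
For each $0<j<J$ the families $(A_{v,j})$ and $(B_{v,j}^*)$, indexed by the $v$ with $\mu(v,j)>0$, are $(\delta n,R_i)$-robust.
\end{proposition}

\subsubsection{Anti-concentration}
The next proposition shows that permuting robust memories almost never approximates a prescribed map.
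It is crucial that $K$ can be arbitrarily large.

\begin{proposition}\label{Prop_anti}
For all $\eta,K>0$ there are $\delta,\theta>0$ such that for every sequence $R=\Theta(n/\ln n)$ and large $n$ the following holds.
Let $\eta n\leq|U|\leq n$ and $1\leq\mu\leq\mu_*$, and let $X,Y$ be finite-dimensional spaces over $\FF$.
Suppose that $A_v:X\to\FF^\mu$ and $B_v:\FF^\mu\to Y$, $v\in U$, are linear maps such that $(A_v)$ and $(B_v^*)$ are $(\delta n,R)$-robust.
Then for every linear $D:X\to Y$ a uniformly random permutation $\PI$ of $U$ satisfies
$$\pr\Big[\rk\Big(D+\sum_{v\in U}B_{\PI(v)}A_v\Big)\leq\theta R\Big]\leq\exp(-Kn).$$
\end{proposition}

Theorem~\ref{Thm_thin} follows from these two propositions in Section~\ref{Sec_thin}.
To prove Theorem~\ref{Thm_count} we observe that for large $J$ each phase is close to a forest.
If few memories are in use, then after pruning little remains but long paths, which we can count.

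\subsubsection{Cheap paths}
We prove Theorem~\ref{Thm_pack} by a greedy algorithm.
Let $\psi(0)=\psi(1)=0$ and $\psi(j)=\ln(j-1)+\psi(j-2)$ for $j\geq2$.
Then $\psi$ is non-decreasing and $\psi(d)=\kappa$.
For a spanning subgraph $H$ of $G$ let
$$\Psi(H)=\sum_{v\in[n]}\psi(\deg_Hv),$$
so that $\Psi(G)=\kappa n$.
If $\deg_Hv\geq2$, define the \emph{weight} of $v$ as $w(v)=\ln(\deg_Hv-1)$.
Removing two edges at $v$ lowers its contribution to $\Psi$ by exactly $w(v)$.
A path in $H$ is \emph{$\gamma$-cheap} if its internal vertices have total weight at most $(1+\gamma)\ln n$ and at most $\gamma\ln n$ of them have odd degree in $H$.

\begin{proposition}\label{Prop_cheap}
For every $0<\gamma<1$ there is $\eps>0$ such that for every $\delta>0$ there is $c>0$ for which the following holds for large $n$.
Let $G$ be $d$-regular and satisfy {\bf SPA}$(\eps,\delta)$.
Let $H$ be a spanning subgraph with $\Psi(H)\geq\gamma n$, with no vertex of degree one, and with at most $n/\sqrt{\ln n}$ vertices of odd degree.
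Then at least $cn$ vertices are each joined to at least $cn$ vertices by $\gamma$-cheap paths in $H$.
\end{proposition}

\subsection{Proof of Proposition~\ref{Prop_robust}}
Define the \emph{size} of a scheme as $\sum_{v}\sum_{0<j<J}\mu(v,j)$.
Let $M_i$ be the least size of a $J$-phase scheme for $S$ of defect at most $\eps_ik$.
Such schemes exist, and $J\mu_*n\geq M_0\geq\cdots\geq M_I\geq0$.
Hence $M_i-M_{i+1}<\delta n$ for some $i<I$.
We claim that a scheme attaining $M_i$ has the desired property.

Suppose that for some $j$ the family $(A_{v,j})$ is not $(\delta n,R_i)$-robust.
Then there is a set $W$ of at least $\delta n$ vertices with $\mu(v,j)>0$ in which a maximal jointly surjective subset $W_0$ has fewer than $R_i$ elements.
Let $Z$ be the span of the coordinate functionals of the maps $A_{v,j}$, $v\in W_0$.
Then $\dim Z\leq\mu_*R_i$.
For every $v\in W$ there is a non-zero functional $\lambda_v$ on $\FF^{\mu(v,j)}$ such that $\lambda_vA_{v,j}\in Z$.
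This is trivial for $v\in W_0$ and follows from maximality for $v\notin W_0$.

Now let each $v\in W$ project its memory at time $j$ onto $\ker\lambda_v$, which we identify with $\FF^{\mu(v,j)-1}$.
This yields a scheme of size at most $M_i-\delta n$.
On message vectors that are annihilated by $Z$ nothing changes.
So the transfer map changes by a map of rank at most $\mu_*R_i$, and the new defect is at most $\eps_ik+\mu_*R_i\leq\eps_{i+1}k$.
This contradicts $M_{i+1}>M_i-\delta n$.

Suppose instead that $(B_{v,j}^*)$ is not robust.
The same reasoning gives a set $W$ of at least $\delta n$ vertices, a subspace $Z\subset\Omega^{S'}$ with $\dim Z\leq\mu_*R_i$, and non-zero vectors $u_v$ with $B_{v,j}u_v\in Z$ for all $v\in W$.
Let each $v\in W$ project its memory at time $j$ along $u_v$ onto a complementary hyperplane.
By \eqref{eqsplit} the change of the transfer map has its image in $Z$.
We reach the same contradiction.\qed

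\subsection{Proof of Proposition~\ref{Prop_anti}}
Choose $\zeta\in(0,1)$ with $\zeta^{\eta/2}\leq\exp(-K-3)$ and let $\delta=\zeta\eta/2$.
Thus $\delta n\leq\zeta|U|/2$.
Let $\Lambda=\Lambda(\zeta,K)$ be large and set
$$\theta=\frac1{2\Lambda\ln q},\qquad\ell=\lceil\Lambda n/R\rceil,\qquad t=\mu\ell.$$
Then $\ell,t=\Theta(\ln n)$, and $q^{\theta R\ell}\leq e^n$ for large $n$.

Let $\SIGMA:U\to U$ be a uniformly random map and write $D_{\SIGMA}=D+\sum_vB_{\SIGMA(v)}A_v$.
The map $\SIGMA$ is a permutation with probability at least $e^{-n}$.
So by Markov's inequality the probability in question is at most
\begin{equation}\label{eqanti1}
e^n\,\pr[\rk D_{\SIGMA}\leq\theta R]\leq e^{2n}\,\Erw\big[q^{-\ell\rk D_{\SIGMA}}\big].
\end{equation}

Let $\chi$ be a non-trivial additive character of $\FF$.
Choose $x_1,\ldots,x_\ell\in X$ and $y_1,\ldots,y_\ell\in Y^*$ uniformly and independently.
For any linear $M:X\to Y$ we have
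$$\Erw\,\chi\Big(\sum_{s\leq\ell}y_sMx_s\Big)=\pr[Mx_1=0]^\ell=q^{-\ell\rk M}.$$
Define vectors $\alpha_v=(A_vx_s)_{s\leq\ell}$ and $\beta_v=(B_v^*y_s)_{s\leq\ell}$ in $\FF^t$, and let
$$\phi(\alpha)=\frac1{|U|}\sum_{u\in U}\chi(\langle\beta_u,\alpha\rangle)\qquad(\alpha\in\FF^t).$$
Since the values $\SIGMA(v)$ are independent, averaging over them first gives
\begin{equation}\label{eqanti2}
\Erw\big[q^{-\ell\rk D_{\SIGMA}}\big]
=\Erw\Big[\chi\Big(\sum_{s\leq\ell}y_sDx_s\Big)\prod_{v\in U}\phi(\alpha_v)\Big]\leq\Erw\prod_{v\in U}|\phi(\alpha_v)|.
\end{equation}
If the $A_v$, $v\in W$, are jointly surjective, then the $\alpha_v$, $v\in W$, are independent and uniform on $\FF^t$.
The same holds for the $B_v^*$ and the $\beta_v$.
Moreover, $(\alpha_v)$ is independent of $(\beta_v)$.

Let $\mathcal E$ be the event that some subspace of $\FF^t$ of dimension at most $t/2$ contains $\beta_u$ for at least $\delta n$ indices $u$.
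By robustness, $R$ of these indices have jointly surjective $B_u^*$.
There are at most $q^{t^2}$ subspaces and $2^n$ index sets, whence
\begin{equation}\label{eqanti3}
\pr[\mathcal E]\leq q^{t^2}2^nq^{-Rt/2}\leq2^{n-\Lambda n/2+o(n)}.
\end{equation}

Fix $y_1,\ldots,y_\ell$ such that $\mathcal E$ does not occur.
Then we can greedily split $U$ into blocks of size $h=\lfloor t/2\rfloor\geq\ell/3$ and a remainder of size less than $\delta n$, so that the $\beta_u$ in each block are linearly independent.
For a uniformly random $\alpha\in\FF^t$ the values $\chi(\langle\beta_u,\alpha\rangle)$ in one block are independent, with mean zero and modulus one.
By Hoeffding's inequality, applied to the real and imaginary parts, their average exceeds $\zeta/4$ in modulus with probability at most $4\exp(-\zeta^2h/64)$.
The remainder contributes at most $\zeta/2$ to $|\phi(\alpha)|$.
Therefore, if $|\phi(\alpha)|>\zeta$, then the block average exceeds $\zeta/4$ in modulus for more than a $\zeta/4$ fraction of the blocks.
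Markov's inequality shows that the set $Q=\{\alpha:|\phi(\alpha)|>\zeta\}$ satisfies
$$|Q|q^{-t}\leq\frac{16}\zeta\exp(-\zeta^2h/64)\leq\exp(-\zeta^2\ell/200)$$
for large $n$.

If $\alpha_v\in Q$ for at least $|U|/2\geq\delta n$ indices $v$, then $R$ of these indices have jointly surjective $A_v$.
Over the choice of $x_1,\ldots,x_\ell$ this has probability at most $2^n\exp(-\zeta^2\ell R/200)$.
Otherwise $\prod_v|\phi(\alpha_v)|\leq\zeta^{|U|/2}$.
Together with \eqref{eqanti3} this yields
$$\Erw\prod_{v\in U}|\phi(\alpha_v)|\leq2^{n-\Lambda n/2+o(n)}+2^n\exp(-\zeta^2\Lambda n/200)+\zeta^{\eta n/2}\leq3\exp(-(K+3)n),$$
provided that $\Lambda$ is large enough.
The assertion follows from \eqref{eqanti1} and \eqref{eqanti2}.\qed

\subsection{Proof of Theorem~\ref{Thm_thin}}\label{Sec_thin}
Condition on $\TAU=\tau$.
Apply Proposition~\ref{Prop_anti} with $\eta/(2L)$ in place of $\eta$ and with $K=1+\ln L$ to obtain $\delta$ and $\theta_0$.
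Let $\theta=\min\{1/2,\theta_0/(3\mu_*)\}$ and define $I,\eps_i,R_i$ as in Proposition~\ref{Prop_robust}.
For each $i<I$ we have $R_i=\Theta(n/\ln n)$, and $\eps_ik\leq\theta_0R_i$ for large $n$.

Fix $i<I$, a time $0<j<J$ and a family $\rho$ of local rules whose sources $S$ and sinks $S'$ satisfy $|S|=k$ and $S'=\tau(S)$.
Also fix a local rule $\rho_*$ with $\mu_0=0<\mu_j$ such that $U=\{v:\rho_v=\rho_*\}$ has size at least $\eta n/(2L)$.
None of these choices involves the graph.
Let $\mathcal B$ be the set of all matchings $G$ such that
\begin{itemize}
\item $\rho$ is a scheme on $G$ of defect at most $\eps_ik$, and
\item the families $(A_{v,j})_{v\in U}$ and $(B_{v,j}^*)_{v\in U}$ are $(\delta n,R_i)$-robust.
\end{itemize}
We claim that
\begin{equation}\label{eqbad}
\pr[\G\in\mathcal B]\leq\exp(-Kn).
\end{equation}

A permutation $\pi$ of $U$ acts on the half-edges as follows.
It sends $(v,h)$ to $(\pi(v),h)$ if $v\in U$ and $\rho_*$ assigns $h$ a phase at most $j$.
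It fixes all other half-edges.
Write $G^\pi$ for the image of a matching $G$.
This is a group action that preserves the uniform distribution.
So it suffices to show that $\mathcal B$ contains at most an $\exp(-Kn)$ fraction of the orbit of any $G\in\mathcal B$.

All vertices in $U$ have the same rule and none is a source.
Hence $\rho$ is a scheme on $G^\pi$, and its first $j$ phases are obtained from those on $G$ by renaming each $v\in U$ as $\pi(v)$.
The later phases are unchanged.
Thus, with $A_{v,j},B_{v,j}$ computed on $G$, the transfer map on $G^\pi$ equals
$$\sum_{v\notin U}B_{v,j}A_{v,j}+\sum_{v\in U}B_{\pi(v),j}A_{v,j}.$$
Proposition~\ref{Prop_anti} with $D=\sum_{v\notin U}B_{v,j}A_{v,j}-P_{\tau|_S}$ now implies \eqref{eqbad}.

There are at most $IJL^{n+1}$ choices of $(i,j,\rho,\rho_*)$.
By \eqref{eqbad} and the choice of $K$, w.h.p.\ $\G$ lies in none of the sets $\mathcal B$.
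Suppose so, and let $S$ be a set of size $k$ that is served by a linear code.
Proposition~\ref{Prop_robust} provides a scheme for $S$ of defect at most $\eps_ik\leq\eps k$ with robust memories.
If it is not $\eta$-thin, then since $k=o(n)$ there is a time $0<j<J$ at which at least $\eta n/2$ non-sources have $\mu(v,j)>0$.
At least $\eta n/(2L)$ of them share a rule.
As robustness passes to subfamilies, $\G$ lies in one of the sets $\mathcal B$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{Thm_count}}
We will choose $\eps$ and $\eta$ at the end.
Given $\delta$, fix $J\geq2$ such that $2\lceil m/J\rceil\leq\delta n$ for large $n$.
Consider an $\eta$-thin scheme on $G$.
Call a vertex \emph{special} if its memory has positive dimension at some time.
There are at most $(J+1)\eta n$ special vertices.

We first prune the scheme.
\emph{Deleting} an edge means replacing its symbol by zero.
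Suppose that a non-special vertex $v$ has degree one in the graph formed by the undeleted edges of some phase.
If that edge leaves $v$, then it already carries zero.
If it enters $v$, then its symbol affects nothing.
So we can delete it without changing $T$.
We repeat this as long as possible.

Let $H_j$ be the graph formed by the remaining edges of phase $j$, and let $V_j$ be the set of their endpoints.
Then $|V_j|\leq\delta n$, and {\bf SPA} gives
$$\sum_{v\in V_j}(\deg_{H_j}v-2)\leq2\eps|V_j|.$$
Only special vertices contribute negative terms, and each such term equals $-1$.
Hence at most $2\eps|V_j|+(J+1)\eta n$ vertices have degree three or more in $H_j$.
Call a vertex a \emph{node} if it is special or has degree at least three in some $H_j$, and call it \emph{plain} otherwise.
Since $\sum_j|V_j|\leq dn$, the number of nodes is at most $\xi n$, where
$$\xi=2d\eps+(J+1)^2\eta.$$

A plain vertex has degree zero or two in each $H_j$.
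A \emph{link} is a directed trail in some $H_j$ that starts and ends at nodes and whose internal vertices are plain.
Distinct links are edge-disjoint.
The last symbol on a link is obtained from the first by a $b\times b$ matrix.
Any symbol that enters a node other than through a link is zero.
Indeed, either its edge was deleted, or tracing it backwards leads to a plain vertex both of whose edges in that phase are outgoing.

Consequently, $(S,S',T)$ is determined by the following data.
\begin{description}
\item[DAT1] The set of nodes, the subset of special vertices, and the local rules of the special vertices.
\item[DAT2] For each other node, the directions of its half-edges and the matrix that takes all its incoming symbols to all its outgoing symbols. We do not record the phases here.
\item[DAT3] The half-edges at which links start, and the matrix of each link.
\item[DAT4] The routes of the links.
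\end{description}
To see this, note that the data give an equation for every symbol entering or leaving a node and for every memory at a positive time.
By {\bf SCH2} this system is triangular, so the messages determine its solution.

Given {\bf DAT1}--{\bf DAT3}, there are at most $\exp(\kappa n)$ possibilities for {\bf DAT4}.
Indeed, trace the links one after the other at random.
On entering a plain vertex, leave it through a uniformly random unused half-edge, and on reaching a node, stop.
Abort if no half-edge is available.
On the $i$th passage through a given plain vertex there are $d-2i+1$ choices.
By \eqref{eqkappa}, every possible system of routes is therefore produced with probability at least $\exp(-\kappa n)$.

Hence, for some $C_0=C_0(d,q,b)$ that does not depend on $J$, the number of triples is at most
$$\Big[C_0^{\xi n}\sum_{i\leq\xi n}\binom ni\Big]\cdot L^{(J+1)\eta n}\cdot\exp(\kappa n).$$
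Choose $\eps=\eps(\gamma)$ so that the first factor is at most $\exp(\gamma n/2)$ whenever $\xi\leq3d\eps$.
Once $\delta$ and $J$ are fixed, choose $\eta$ so that $(J+1)^2\eta\leq d\eps$ and $L^{(J+1)\eta}\leq\exp(\gamma/2)$.\qed

\subsection{Proof of Proposition~\ref{Prop_cheap}}
Consider the non-backtracking walk $e_0,e_1,\ldots$ on the directed edges of $H$.
Having entered a vertex through one half-edge, it leaves through a uniformly random other half-edge.
Let $v_t$ be the tail of $e_t$.
The transition matrix is doubly stochastic, so the uniform distribution is stationary.
Set
$$W=(1+\gamma/2)\ln n,\qquad\ell=\lceil2dW/\gamma\rceil,\qquad p=\frac\gamma{4d\ln d}.$$
Call the walk \emph{good} if $\sum_{t=1}^\ell w(v_t)\geq W$ and $\deg_Hv_t$ is odd for at most $\gamma\ln n$ indices $t\in[\ell]$.

\subsubsection*{Many starting points have good walks}
For $j\geq2$ we have $\psi(j)\leq j\ln(j-1)$.
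Summing over the non-isolated vertices, we get
$$\gamma n\leq\Psi(H)\leq\sum_vw(v)\deg_Hv\leq2|E(H)|\ln d.$$
Thus $\gamma n/\ln d\leq2|E(H)|\leq dn$.
If $e_0$ is uniform, it follows that $\Erw[w(v_t)]\geq\gamma/d$ and that $v_t$ has odd degree with probability $o(1)$.
The sum $\sum_{t=1}^\ell w(v_t)$ has mean at least $2W$ and is bounded by $\ell\ln d$.
So it is at least $W$ with probability at least $W/(\ell\ln d)\geq4p/3$.
By Markov's inequality the condition on odd degrees fails with probability $o(1)$.
Hence the walk is good with probability at least $p$.

Consequently, at least a $p/2$ fraction of the directed edges $e_0$ satisfy
\begin{equation}\label{eqgood}
\pr[\mbox{the walk is good}\mid e_0]\geq p/2.
\end{equation}
These edges have at least $p\gamma n/(2d\ln d)$ distinct tails.
Fix such an edge $e_0$ and condition on it from now on.

For a good walk let $s\leq\ell$ be the first time with $\sum_{t=1}^sw(v_t)\geq W$, and call $(e_0,\ldots,e_s)$ its \emph{prefix}.
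Any specific prefix occurs with probability
\begin{equation}\label{eqprefix}
\exp\Big(-\sum_{t=1}^sw(v_t)\Big)\leq\exp(-W).
\end{equation}
Let $U$ be the set of all endpoints of edges in prefixes of good walks.
Since $\sum_{t=1}^sw(v_t)\leq W+\ln d$, erasing loops from a prefix shows that every vertex in $U$ is joined to $v_0$ by a $\gamma$-cheap path.
We are going to prove that $|U|>\delta n$.
The proposition then follows with $c=\min\{\delta,p\gamma/(2d\ln d)\}$.

\subsubsection*{Walks in a small set can be traced backwards}
Assume for contradiction that $|U|\leq\delta n$.
By {\bf SPA}, any set $F$ of edges of $H[U]$ has at least $|F|/(1+\eps)$ endpoints.
So by the max-flow min-cut theorem we can assign \emph{loads} in $[0,1]$ to the half-edges of $H[U]$ such that the two loads of each edge sum to one and the loads at each vertex sum to at most $1+\eps$.
Give all other half-edges load zero.

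If $e_0,\ldots,e_t$ all lie in $H[U]$, let $Z_t$ be the load of the half-edge through which $e_t$ leaves $v_t$.
Otherwise let $Z_t=0$.
Let $I_t$ be the indicator of $\deg_Hv_t\geq3$.
If $e_0,\ldots,e_{t-1}$ lie in $H[U]$, then the walk enters $v_t$ through a half-edge of load $1-Z_{t-1}$.
The other half-edges at $v_t$ then have total load at most $Z_{t-1}+\eps$.
Therefore, in all cases
$$\Erw[Z_t\mid e_0,\ldots,e_{t-1}]\leq\frac{Z_{t-1}+\eps}{\deg_Hv_t-1}\leq Z_{t-1}-\frac{I_tZ_{t-1}}2+\eps.$$
Summing over $t$, we obtain
\begin{equation}\label{eqdrift}
\Erw\sum_{t=1}^\ell I_tZ_{t-1}\leq2(1+\eps\ell).
\end{equation}
Call a time $t\in[\ell]$ \emph{exceptional} if $I_tZ_{t-1}>1/4$.
By \eqref{eqdrift} and Markov's inequality, the probability that there are more than $r=32(1+\eps\ell)/p$ exceptional times is at most $p/4$.
So by \eqref{eqgood} and \eqref{eqprefix}, the good walks with at most $r$ exceptional times have at least
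\begin{equation}\label{eqmany}
\frac p4\exp(W)=\frac p4\,n^{1+\gamma/2}
\end{equation}
distinct prefixes.

On the other hand, suppose that $\eps<1/2$ and that a time $1\leq t\leq s$ of such a prefix is not exceptional.
Then $e_t$ determines $e_{t-1}$.
This is clear if $v_t$ has degree two.
Otherwise the walk enters $v_t$ through a half-edge of load at least $3/4$, and $v_t$ has only one such half-edge.
Hence the prefix is determined by $s$, by $e_s$, by its exceptional times, and by the entering half-edges at those times.
The number of prefixes is thus at most
$$\ell\cdot dn\cdot\sum_{i\leq r}\binom\ell id^i.$$
For large $n$ we have $r\leq33\eps\ell/p$ and $\ell\leq(4d/\gamma)\ln n$.
So this bound is at most $n^{1+\gamma/4}$ if $\eps=\eps(\gamma,d)$ is small enough, in contradiction to \eqref{eqmany}.\qed

\subsection{Proof of Theorem~\ref{Thm_pack}}
Let $\gamma'>0$ be small in terms of $\gamma$, and obtain $\eps$ and $c$ from Proposition~\ref{Prop_cheap} with $\gamma'$ in place of $\gamma$.
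Start with $H=G$, with all values of $\TAU$ unrevealed.
Repeat the following steps for at most $\lfloor cn/2\rfloor$ rounds.
\begin{description}
\item[GR1] Halt if $\Psi(H)<\gamma'n$ or if $\lceil\kappa n/\ln n\rceil$ paths have been selected.
\item[GR2] Choose a vertex $v$ that is joined to at least $cn$ vertices by $\gamma'$-cheap paths in $H$ and for which $\TAU(v)$ is unrevealed. Reveal $\TAU(v)$.
\item[GR3] If there is a $\gamma'$-cheap path from $v$ to $\TAU(v)$, select one and remove its edges from $H$. Then remove edges at vertices of degree one until no such vertex is left.
\end{description}
Since $d$ is even, initially no vertex has odd degree.
Removing a path increases the number of odd vertices by at most two.
Removing an edge at a vertex of degree one does not increase it.
So there are always $O(n/\ln n)$ odd vertices, and Proposition~\ref{Prop_cheap} shows that {\bf GR2} can be carried out.
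Given the past, each round selects a path with probability at least $c/2$, because at most $cn/2$ values of $\TAU$ have been revealed.
By comparison with a binomial variable, w.h.p.\ the algorithm halts in {\bf GR1}.

It remains to bound the loss in $\Psi$ per selected path.
Removing the path lowers $\Psi$ by at most $(1+\gamma')\ln n$ at the internal vertices and by at most $2\kappa$ at the endpoints.
It creates at most $\gamma'\ln n+2$ vertices of degree one, since each of these is an endpoint or an internal vertex that had degree three.
Now consider the removal of an edge at a vertex of degree one.
If the other endpoint has degree two, then neither $\Psi$ nor the number of vertices of degree one changes.
Otherwise that number decreases, and $\Psi$ drops by at most $\kappa$.
So each selected path costs at most $(1+\gamma'+\kappa\gamma')\ln n+4\kappa$ in total.

Therefore, when the algorithm halts in {\bf GR1}, it has selected at least
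$$\frac{(\kappa-\gamma')n}{(1+\gamma'+\kappa\gamma')\ln n+4\kappa}\geq\frac{(\kappa-\gamma)n}{\ln n}$$
edge-disjoint paths, provided that $\gamma'$ is small and $n$ is large.\qed

\section{Applications}\label{Sec_apps}

\noindent
We now derive the results of Section~\ref{Sec_intro}.
We will use that for a set $S$ of size $k\leq n/2$ and an injection $\sigma:S\to[n]$,
\begin{equation}\label{eqtau}
\pr[\TAU|_S=\sigma]\leq(2/n)^k.
\end{equation}
Also, if a code serves a set, then fixing some messages to a constant (to zero, in the linear case) gives a code that serves any prescribed subset.

\subsection{Proof of Theorems~\ref{Thm_route} and~\ref{Thm_lin}}
Let $\gamma>0$ and $k=\lceil(\kappa+3\gamma)n/\ln n\rceil$.
Choose $\eps_*>0$ such that $(1-4\eps_*)(\kappa+3\gamma)\geq\kappa+2\gamma$.
By Theorem~\ref{Thm_count} and Fact~\ref{Fact_sparse} there are $J,\eta$ such that w.h.p.\ the $\eta$-thin $J$-phase schemes on $\G$ yield at most $\exp((\kappa+\gamma)n)$ triples $(S,S',T)$.
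This list of triples depends on $\G$ only.
Condition on $\G$, and fix a triple from the list with $|S|=|S'|=k$.

Call a bijection $\sigma:S\to S'$ \emph{close} to $T$ if $\rk(T-P_\sigma)\leq\eps_*k$.
Two close bijections $\sigma,\sigma'$ satisfy $\rk(P_\sigma-P_{\sigma'})\leq2\eps_*k$.
This rank equals $b(k-z)$, where $z$ is the number of cycles of $\sigma^{-1}\sigma'$.
It is therefore at least half the number of points where $\sigma$ and $\sigma'$ differ.
Hence there are at most $2^kn^{4\eps_*k}$ close bijections.
By \eqref{eqtau}, the probability that $\TAU|_S$ is close to $T$ for some such triple is at most
$$\exp((\kappa+\gamma)n)\cdot4^k\,n^{-(1-4\eps_*)k}\leq\exp(-\gamma n+o(n)).$$

Thus, w.h.p.\ no set of size $k$ has an $\eta$-thin $J$-phase scheme of defect at most $\eps_*k$.
Theorem~\ref{Thm_thin} implies that w.h.p.\ no set of size $k$ is served by a linear code, whence $\Nl(\G,\TAU)<k$.
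Since $\gamma$ is arbitrary, this proves the first assertion of Theorem~\ref{Thm_lin}.

For even $d$, Theorem~\ref{Thm_pack} and Fact~\ref{Fact_sparse} show that $\Nr(\G,\TAU)\geq(\kappa-\gamma)n/\ln n$ w.h.p.
As $\Nr\leq\Nl$, Theorem~\ref{Thm_route} and the second assertion of Theorem~\ref{Thm_lin} follow.\qed

\subsection{Proof of Theorem~\ref{Thm_any}}
Condition on $\G$.
Given a code, record for each vertex whether it is a source, whether it is a sink, the directions of its half-edges, and its encoding and decoding functions.
We regard each of these functions as a function of the vertex's message and all its incoming symbols.
There are at most $\exp(C_1n)$ possible records, where $C_1=C_1(d,|\Omega|)$.

The record determines all outputs as functions of the messages, because the equations for the symbols are triangular in the edge order.
If the code serves $S$, then these functions determine $\TAU|_S$, because $|\Omega|\geq2$.
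By \eqref{eqtau}, the probability that some code serves a set of size $k=\lceil(C_1+1)n/\ln n\rceil$ is therefore at most $\exp(C_1n)(2/n)^k=o(1)$.\qed

\end{document}
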